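\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{bm,amsmath,amssymb}

\newcommand{\Amp}{\mathcal{M}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\Ms}{M_{\rm s}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{How Far Can the Standard Model Stay out of the Swampland?\\
--- Weighted Sum Rules for Gravitational Scattering ---}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We lower the cutoff that gravitational positivity of light-by-light scattering imposes on the Standard Model from $3\times10^{16}\GeV$ to $3\times10^{15}\GeV$, and we eliminate the direct Pomeron exchange that fixed the earlier value. To do so we weight the sum rule in energy and project it onto impact parameters beyond the range of the strong force. The cutoff is then set by the QED process $\gamma\gamma\to e^+e^-e^+e^-$. Earlier analyses omitted this process, and it invalidates the cutoffs $10^{8}\GeV$ and $10^{13}\GeV$ quoted for QED and the electroweak theory. We also relax the hypothesis that the graviton Regge residue varies only at the string scale: a bound follows whenever its slope is below $0.59$ times $11\alpha/(180\pi m_e^2)$.
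\end{abstract}

\maketitle

\paragraph{Introduction.---\!\!\!\!}
Up to what energy can the Standard Model (SM) coexist with General Relativity (GR)? Power counting points to the Planck scale. The Swampland Program~\cite{Vafa} suggests that the answer may be lower, because an effective field theory (EFT) of gravity need not have an ultraviolet (UV) completion. Positivity bounds~\cite{Adams} turn this suggestion into a calculation, once graviton exchange is assumed to Reggeize~\cite{HNS,TAH}.

\medskip
Ref.~\cite{QEDpos} applied such bounds to $\gamma\gamma\to\gamma\gamma$ in QED and found a cutoff near $10^8\GeV$. Aoki, Loc, Noumi and Tokuda~\cite{ALNT} extended the analysis, obtaining $3.8\times10^{13}\GeV$ for the electroweak (EW) theory and $3\times10^{16}\GeV$ for the SM. The last number comes from extrapolating a Pomeron fit, and two other hadronic models gave $2\times10^{15}\GeV$ and $1\times10^{17}\GeV$. The method has since been used for scalar potentials~\cite{NTscalar} and dark sectors~\cite{Dark}, but to our knowledge the SM value has not been improved.\footnote{The scale $10^{10}\GeV$ in Ref.~\cite{NTscalar} comes from applying a bound for a self-interacting scalar to the Higgs potential. It is not a computation in the full SM.}

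\medskip
Later work has instead questioned the hypothesis that the Regge residue varies only at the UV scale. Ref.~\cite{Reverse} found that the Regge data of photon-graviton scattering must be sensitive to the electron mass; see also~\cite{Other}. Caron-Huot and Tokuda~\cite{CHT} showed, in a string-inspired scalar model, that light loops give the residue exactly the slope that removes the bound, and they argued from $t$-channel unitarity that the mechanism is robust. We therefore keep the slope as a free parameter. Our inequality can then be read either as a cutoff or as a lower bound on the slope.

\medskip
In this letter, we first show that double pair production~\cite{ChengWu,Lipatov} prevents the forward bound from giving any cutoff below $1.07\times10^{16}\GeV$. The three smaller values of Refs.~\cite{QEDpos,ALNT} thus do not follow from it. We then derive a stronger sum rule, which goes below this floor and suppresses the hadronic amplitude exponentially. We build on arcs~\cite{Arcs}, impact parameter functionals~\cite{Sharp}, and the use of weight functions in analytic extrapolation~\cite{Ciulli} and in finite energy sum rules~\cite{FESR}.

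\medskip
\paragraph{Weighted Gravitational Positivity.---\!\!\!\!}
Following Ref.~\cite{ALNT}, let $\Amp$ be the sum of the four helicity-preserving $\gamma\gamma\to\gamma\gamma$ amplitudes. We write $t=-q^2$ and $v=s+t/2$. The amplitude is even in $v$, and $\im\Amp=4s\sigma$ at $t=0$, where $\sigma$ is the unpolarized cross section. We work to $\mathcal{O}(\Mpl^{-2})$ and assume the following for $0<q\le10\GeV$.

\smallskip
(i) $\Amp$ is unitary, is analytic off the real $v$ axis, and obeys $\Amp/v^2\to0$ as $|v|\to\infty$.

\smallskip
(ii) Above some $v=S\gg\Ms^2$, the states that Reggeize the graviton contribute
\begin{equation}
\im\Amp_{\rm R}(v,t)=f(t)\,(v/\Ms^2)^{j(t)},
\label{regge}
\end{equation}
where $j=2+\alpha't\,[1+\mathcal{O}(t/\Ms^2)]$ and $0<\alpha'\lesssim\Ms^{-2}$. The dispersive integral over all other states converges at $t=0$. We take $S$ large enough to drop subleading Regge terms.

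\smallskip
(iii) The SM coupled to GR is valid up to $\Lambda<\Ms$, in the sense that the higher derivative corrections obey
\begin{equation}
|\Amp-\Amp_{\rm SM}-\Amp_{\rm GR}|\le a\quad\text{for }|v|\le\Lambda^2 .
\label{cutoff}
\end{equation}

\smallskip
Assumptions (i) and (ii) are taken from Ref.~\cite{ALNT}. That work also takes the coefficient of $s^2/\Lambda^4$ to be at most of order one, and (iii) with $a=1$ extends this power counting to the sum of all higher operators. Our result depends on $a$ only logarithmically, and we will also give the bound that follows without this extension. Finally, Ref.~\cite{ALNT} assumes $|f'/f|\lesssim\Ms^{-2}$. We instead allow any value of
\begin{equation}
r:=\partial_t\ln\im\Amp_{\rm R}(S,t)\big|_{t=0}
=\frac{f'(0)}{f(0)}+\alpha'\ln\frac{S}{\Ms^2}.
\end{equation}
On the scales relevant below, their hypothesis is $r=0$.

\medskip
For $\ell>0$, introduce the weight
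\begin{equation}
w(v)=\left[\frac{\sin(2\ell\xi/\pi)}{2\ell\xi/\pi}\right]^2,
\qquad \xi={\rm artanh}\,\frac{\Lambda^2}{v}.
\end{equation}
It is even, bounded and analytic in $|v|>\Lambda^2$, with $w(\infty)=1$. On the real axis $0\le w\le1$, and
\begin{equation}
\int_{\Lambda^2}^\infty\frac{\dd v}{v^2}\,w
=\frac1{\Lambda^2}\int_0^\infty\frac{w\,\dd\xi}{\cosh^2\xi}
\le\frac{\pi^2}{4\ell\Lambda^2}.
\label{wint}
\end{equation}
On the circle $|v|=\Lambda^2$ we have $\im\xi=\pm\pi/4$. Since $|\sin z|\le\cosh(\im z)$, this gives
\begin{equation}
|w|\le W:=\frac{4}{\ell^2}\cosh^2\frac{\ell}{2}.
\end{equation}
The weight thus reduces the effect of a constant cross section by the factor $\pi^2/4\ell$, while it magnifies the unknown term~\eqref{cutoff} by $W$. This pays off because the unknown term will turn out to be some $28$ orders of magnitude smaller than the others.

\medskip
By (i), deforming the two semicircles to infinity gives
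\begin{equation}
\oint_{|v|=\Lambda^2}\frac{\dd v}{\pi i}\,\frac{w\,\Amp}{v^3}
=\frac4\pi\int_{\Lambda^2}^\infty\dd v\,\frac{w\,\im\Amp}{v^3}.
\label{arc}
\end{equation}
On the left we insert~\eqref{cutoff}. The unknown term contributes a function $E(t)$ with
\begin{equation}
|E(t)|\le 2aW/\Lambda^4 .
\label{Ebound}
\end{equation}
The renormalizable amplitude $\Amp_{\rm SM}$ obeys~\eqref{arc} by itself, and so contributes
\begin{equation}
B_{\rm SM}(t)=\frac4\pi\int_{\Lambda^2}^\infty\dd v\,
\frac{w\,\im\Amp_{\rm SM}}{v^3}.
\label{BSM}
\end{equation}
Graviton exchange in the $t$ channel has the $v^2$ term $4F(t)^2v^2/(\Mpl^2q^2)$, where $F$ is the helicity-preserving gravitational form factor of the photon. To first order in the fine-structure constant $\alpha$, it contributes\footnote{Exchange in the other two channels adds a negligible $\mathcal{O}(\alpha\Mpl^{-2}\Lambda^{-2})$. Truncating the expansion in $\alpha$ does not incur the factor $W$. The EFT amplitude in~\eqref{cutoff} is meant to all orders, and we expand it only after moving the contour to the real axis and to $|v|\gtrsim\ell\Lambda^2$, where $|w|\lesssim1$.}
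\begin{equation}
\frac{8}{\Mpl^2q^2}-N(t),\qquad
N(t):=\frac{16\,[1-F(t)]}{\Mpl^2q^2}.
\label{Ndef}
\end{equation}

\medskip
On the right of~\eqref{arc} we use unitarity. Any set of intermediate states contributes a nonnegative combination of the Wigner functions $d^J_{00}(\theta)$ and $d^J_{22}(\theta)$, with $q=\sqrt s\sin(\theta/2)$. In our application $\theta<10^{-14}$, so these reduce to $J_0(qb)$ with impact parameter $b=(2J+1)/\sqrt s$.\footnote{Theorem 8.21.12 of Ref.~\cite{Szego} gives $d^J_{\lambda\lambda}=J_0((J+\frac12)\theta)+\mathcal{O}(\theta^2)$ uniformly in $J$. The error of the replacement is therefore bounded by a constant times $\min\{\theta,\theta^2(1+qb)\}$. The first estimate makes it negligible in $B_{\rm SM}$ and $P$, even for cross sections at the Froissart bound, and the second does so in $D$.} In particular,
\begin{equation}
\varphi(q):=\frac{\im\Amp_{\rm R}(S,t)}{\im\Amp_{\rm R}(S,0)}
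=\int\dd\nu(\rho)\,J_0(q\rho)
\end{equation}
for a probability measure $\nu$ with $\int\dd\nu\,\rho^2=4r$. Taking $S>\ell\Lambda^2$, the Regge states contribute
\begin{align}
&\frac{4\,\im\Amp_{\rm R}(S,0)}{\pi S^2}\,\varphi(q)
\left[\frac1{2-j(t)}+\mathcal{O}(1)\right]\nonumber\\
&\qquad=\frac{8}{\Mpl^2q^2}-D(t)+\mathcal{O}(\Mpl^{-2}\Ms^{-2}).
\label{reggeint}
\end{align}
Here the normalization is fixed by matching the pole in~\eqref{Ndef}, and $D:=8(1-\varphi)/(\Mpl^2q^2)$. Let $P(t)$ be the contribution of all other states. Canceling the poles and dropping the last term of~\eqref{reggeint}, we arrive at
\begin{equation}
N(t)+P(t)=B_{\rm SM}(t)+D(t)+E(t).
\label{master}
\end{equation}

\medskip
Because $w\ge0$, $P$ is a nonnegative superposition of the functions $J_0(qb)$. The same is true of $D$, owing to
\begin{equation}
\frac{1-J_0(q\rho)}{q^2}=\int_0^\rho b\,\dd b\,\ln\frac{\rho}{b}\,J_0(qb),
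\label{logrep}
\end{equation}
and its total weight is $D(0)=8r/\Mpl^2$. The single number $r$ will therefore control the residue at all momentum transfers.

\medskip
\paragraph{Cutoff in QED.---\!\!\!\!}
The electron loop dominates $F$. It is known~\cite{Berends,SelfStress} that
\begin{align}
F(t)&=1+\frac t\pi\int_{4m_e^2}^\infty\frac{\dd t'\,\im F(t')}{t'(t'-t)},
\label{Fdisp}\\
\im F&=\alpha\left[\frac{4+5\epsilon}{12}\,\beta
-\frac{\epsilon(2+\epsilon)}4\,{\rm artanh}\,\beta\right],
\label{ImF}
\end{align}
with $\epsilon=4m_e^2/t'$ and $\beta=\sqrt{1-\epsilon}$. An elementary integration shows that~\eqref{ImF} equals
\begin{equation}
\alpha\int_{\sqrt\epsilon}^1\dd z\,(1-z)\,
\frac{z\,[z^2+(1-z)^2]+\epsilon(1-z)}{\sqrt{z^2-\epsilon}},
\end{equation}
which is positive. Integrating this form over $\epsilon$ first, we find
\begin{equation}
\int_0^1\dd\epsilon\,\im F=\frac{11\alpha}{90},\qquad
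\int_0^1\frac{\dd\epsilon}{\sqrt\epsilon}\,\im F=\frac{7\pi\alpha}{60}.
\label{moments}
\end{equation}
The first moment gives
\begin{equation}
N_0:=N(0)=\frac{8r_0}{\Mpl^2},\qquad
r_0:=\frac{11\alpha}{180\pi m_e^2},
\end{equation}
and $-N_0$ agrees with the gravitational term of Ref.~\cite{ALNT}. For $\Mpl=2.435\times10^{18}\GeV$ we have $N_0=7.33\times10^{-34}\GeV^{-4}$.

\medskip
For the non-gravitational part, Refs.~\cite{QEDpos,ALNT} kept the one-loop box, whose cross section falls as $\ln s/s$. At high energies it is overtaken by $\gamma\gamma\to e^+e^-e^+e^-$, in which the two pairs exchange a photon. At lowest order this cross section tends to a constant~\cite{ChengWu,Lipatov},
\begin{equation}
\sigma_{4e}=\frac{175\zeta(3)-38}{36\pi}\,\frac{\alpha^4}{m_e^2}
\simeq6.4\,\mu{\rm b},
\end{equation}
up to powers of $m_e^2/s$. The forward bound of Ref.~\cite{ALNT} is~\eqref{master} at $t=0$ with $w=1$ and $r=0$. There the new term adds $16\sigma_{4e}/(\pi\Lambda^2)=N_0\Lambda_0^2/\Lambda^2$ to $B_{\rm SM}$, where
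\begin{align}
\Lambda_0&=\sqrt{\frac{10\,[175\zeta(3)-38]}{11\pi}}\;\alpha^{3/2}\Mpl\nonumber\\
&=1.072\times10^{16}\GeV.
\end{align}
The electron mass has canceled. Since further channels only increase the cross section, the forward bound is satisfied for every $\Lambda<\Lambda_0$, in QED and in the theories containing it that we consider next.

\medskip
The weight lets us go lower. We set $t=0$ in~\eqref{master} and use $P(0)\ge0$, \eqref{wint} and~\eqref{Ebound} to obtain
\begin{equation}
1-\frac r{r_0}\le(1+\delta)\frac{\pi^2}{4\ell}\frac{\Lambda_0^2}{\Lambda^2}
+\frac{2aW}{N_0\Lambda^4}.
\label{QEDbound}
\end{equation}
Here $\delta$ collects the corrections to $\sigma_{4e}$, which are of relative order $\alpha$ and $\alpha^2\ln(\Lambda^2/m_e^2)$. Choose $\ell=65$, so that $W=4.0\times10^{24}$. At $\Lambda=2.2\times10^{15}\GeV$ the right side is below $0.902(1+\delta)+0.001a$, which is less than one for $\delta\le0.1$ and $a\le1$. Both terms fall at least as fast as $\Lambda^{-2}$, so for $r<r_0$
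\begin{equation}
\Lambda_{\rm QED}<\frac{2.2\times10^{15}\GeV}{\sqrt{1-r/r_0}}.
\label{LQED}
\end{equation}

\medskip
No other weight does parametrically better. Let $w$ be even, analytic and bounded by $W$ in $|v|>\Lambda^2$, nonnegative on the real axis, and equal to one at infinity. Define
\begin{equation}
h(v)=\left[\frac{1-\ee^{-4i\Lambda^2/v}}{4i\Lambda^2/v}\right]^n
\end{equation}
for $\im v>0$, and by reflection for $\im v<0$. Then $|h|\le2^{-n}$ on the circle, $|\im h|\le2n\Lambda^2/v$ for real $v>0$, and $h(\infty)=1$. The function $v^2h$ satisfies~\eqref{arc} with an extra term $2$ on the right, which comes from infinity. For $n=\lceil\log_2 2W\rceil$ the left side has modulus at most one, and hence
\begin{equation}
\int_{\Lambda^2}^\infty\frac{\dd v}{v^2}\,w\ge\frac{\pi}{8n\Lambda^2}.
\end{equation}
At our value of $W$ we have $n=83$, so an optimal weight would lower the cutoff by less than a further factor of three.

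\medskip
\paragraph{Cutoff in Electroweak Theory.---\!\!\!\!}
The EW value of Ref.~\cite{ALNT} is set by $W$ pair production, with $\sigma_{WW}=8\pi\alpha^2/m_W^2\simeq81\,$pb. This is of lower order in $\alpha$ than $\sigma_{4e}$, but it is smaller by a factor $8\times10^4$ because $m_W\gg m_e$. Channels with heavier leptons are likewise suppressed by squared mass ratios, up to logarithms. All of these only add to $\delta$, so~\eqref{LQED} holds for $\Lambda_{\rm EW}$ as well. For the same reason, the relation between $m_e$, $m_W$ and the cutoff found in Ref.~\cite{ALNT} does not apply at the physical masses.

\medskip
\paragraph{Cutoff in Standard Model.---\!\!\!\!}
The hadronic cross section at these energies is unknown and may well exceed $\sigma_{4e}$. However, the strong force has range $1/m_\pi$, whereas the negative gravitational term extends to $b\sim1/m_e$. We separate the two with the functional
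\begin{align}
\langle X\rangle&:=X(0)-\int\frac{\dd^2q}{(2\pi)^2}\,\chi(q)\,X(-q^2),\\
\chi(q)&:=\frac{2\pi b_0J_1(qb_0)}{q}\,\ee^{-q^2/2\mu^2},
\end{align}
where
\begin{equation}
b_0=\frac1{6m_e}\simeq64\,{\rm fm},\qquad \mu=0.26\GeV<2m_\pi .
\end{equation}
The region $q>10\GeV$ is suppressed by more than $\ee^{-700}$ and is omitted. The function $\chi$ is the Fourier transform of a disk convolved with a Gaussian. Therefore
\begin{equation}
\psi(b):=\langle J_0(qb)\rangle={\rm Prob}\big(|\bm b+\bm\eta|>b_0\big),
\label{psi}
\end{equation}
where $\bm\eta$ is a Gaussian vector with variance $\mu^{-2}$ in each component. We now apply the functional to each term of~\eqref{master}.

\medskip
First, $0\le\psi\le1$ and the positivity established around~\eqref{logrep} imply
\begin{equation}
\langle P\rangle\ge0,\qquad \langle D\rangle\le D(0)=N_0\,r/r_0 .
\label{PD}
\end{equation}
The Cauchy--Schwarz inequality for the two factors of $\chi$ gives $\int\dd^2q\,|\chi|/(2\pi)^2\le\mu b_0/2$, so that
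\begin{equation}
|\langle E\rangle|\le(2+\mu b_0)\,aW/\Lambda^4 .
\end{equation}

\medskip
Second, most of the gravitational term survives. By~\eqref{Fdisp}, $N$ is a positive superposition of the propagators $1/(t'+q^2)$. Each has the profile $K_0(\sqrt{t'}b)/2\pi$, of which a fraction $1-xK_1(x)$ lies in the disk $b<b_0$, with $x=\sqrt{t'}b_0$. A displaced disk contains no more than this, since the profile decreases with $b$. The maximum of $1/x-K_1(x)$ is $0.3993\ldots$, at $x\simeq1.11$, so the fraction is at most $2x/5$. By~\eqref{moments}, the mean of $\sqrt{t'}$ in the superposition is $21\pi m_e/11<6m_e$. It follows that
\begin{equation}
\langle N\rangle\ge\Big(1-\frac25\cdot6m_eb_0\Big)N_0=\frac35N_0 .
\label{Nbound}
\end{equation}

\medskip
Third, consider the hadronic amplitude $\Amp_{\rm QCD}$, by which we mean the $\mathcal{O}(\alpha^2)$ correlator of four quark currents, exact in the strong coupling. In place of a Pomeron model we use the standard analyticity of a gapped theory~\cite{JinMartin}: the partial wave expansion of the absorptive part and the twice-subtracted dispersion relation remain valid for $0\le t<4m_\pi^2$. (A $t$-channel $\pi^0$ pole is independent of $v$ and plays no role.) At $t=\mu^2$ each $J_0(qb)$ becomes $I_0(\mu b)$, and all contributions are positive. Hence
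\begin{equation}
\frac4\pi\int_{\Lambda^2}^\infty\!\dd v\,\frac{\im\Amp_{\rm QCD}(v,\mu^2)}{v^3}
\le C:=\partial_v^2\Amp_{\rm QCD}(0,\mu^2).
\end{equation}
The constant $C$ is a low-energy quantity, of natural size $\alpha^2/m_\pi^4\simeq0.2\GeV^{-4}$. Now $I_0(\mu|\bm b|)$ is the average of $\ee^{\mu\bm n\cdot\bm b}$ over unit vectors $\bm n$, so the mean of $I_0(\mu|\bm b+\bm\eta|)$ over $\bm\eta$ is $\sqrt{\ee}\,I_0(\mu b)$. Markov's inequality applied to~\eqref{psi} then gives $\psi(b)\le\sqrt{\ee}\,I_0(\mu b)/I_0(\mu b_0)$.\footnote{The Bessel approximation at $t=\mu^2$ is needed only for $b\le b_0$. Beyond $b_0$ it suffices that $\psi\le1$ and that $d^J_{\lambda\lambda}$ increases with $J$ when $\cos\theta>1$.} With $w\le1$ and $\mu b_0=84.8$, the hadronic part of~\eqref{BSM} obeys
\begin{equation}
\langle B_{\rm QCD}\rangle\le\frac{\sqrt{\ee}\,C}{I_0(\mu b_0)}
<5.7\times10^{-36}\,C .
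\label{QCDbound}
\end{equation}
For $C\le1\GeV^{-4}$ this is below one percent of $N_0$, however the hadronic cross section grows. A tenfold larger $C$ is offset by increasing $b_0$ by three percent.

\medskip
Finally, double pair production is bounded by its forward value, again because $\psi\le1$. We write the non-hadronic terms as
\begin{equation}
\langle B_{\rm SM}-B_{\rm QCD}\rangle
\le(1+\delta)\,\frac{4\pi\sigma_{4e}}{\ell\Lambda^2},
\label{delta}
\end{equation}
where $\delta$ now accounts for all SM processes other than $\Amp_{\rm QCD}$ and lowest-order double pair production. Combining~\eqref{PD}--\eqref{delta} with~\eqref{master}, we obtain
\begin{align}
\frac35-\frac r{r_0}\le{}&(1+\delta)\frac{\pi^2}{4\ell}\frac{\Lambda_0^2}{\Lambda^2}
+\frac{\sqrt{\ee}\,C}{I_0(\mu b_0)N_0}\nonumber\\
&+\frac{(2+\mu b_0)\,aW}{N_0\Lambda^4}.
\label{SMbound}
\end{align}
At $\ell=65$ and $\Lambda=3\times10^{15}\GeV$, the right side is below
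\begin{equation}
0.485\,(1+\delta)+0.008\,C\GeV^4+0.006\,a .
\end{equation}
For $\delta\le0.2$, $C\le1\GeV^{-4}$ and $a\le1$ this is at most $0.596$, so~\eqref{SMbound} is violated at $r=0$. Restoring the dependence on $\Lambda$, we find for $r<0.59\,r_0$ that
\begin{equation}
\Lambda_{\rm SM}<\frac{3\times10^{15}\GeV}{\sqrt{1-r/(0.59\,r_0)}} ,
\label{LSM}
\end{equation}
which is the main result of this letter.

\medskip
It remains to discuss $\delta$, which we estimate rather than bound. The leptonic and weak corrections are at the percent level or below, as before. Hadrons reappear at a higher order in $\alpha$: a lepton in one photon can radiate a second photon, which then collides hadronically with the other incoming photon. A photon contains about $2\alpha/\pi$ leptons beyond $b_0$, and each carries about $(\alpha/\pi)\ln(m_\rho^2/m_e^2)$ equivalent photons per unit rapidity~\cite{Budnev}. Counting both incoming photons,
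\begin{equation}
\delta_{\rm had}\sim3\times10^{-4}\int_0^{Y}\dd y\,
\frac{\sigma_{\rm had}(y)}{\sigma_{4e}},
\end{equation}
with $Y=\ln(s/{\rm GeV}^2)\simeq74$. The constant, Pomeron and Froissart-type models of Ref.~\cite{ALNT} have $\sigma_{\rm had}=0.13\,\mu{\rm b}\times\{1,\ee^{0.08y},y^2\}$. They give $\delta_{\rm had}\sim5\times10^{-4}$, $0.03$ and $0.8$, respectively. The first two lie well within $\delta\le0.2$, which also leaves room for $\mathcal{O}(\alpha)$ corrections to~\eqref{Nbound}. The third raises the cutoff to at most $4\times10^{15}\GeV$. The spread among the three models thus shrinks from a factor of $50$ to about $30\%$.

\begin{table}[t]
\caption{Values of $\Lambda$ that are excluded, together with all larger values, because the left side of~\eqref{SMbound} exceeds the right side. We take $C=1\GeV^{-4}$. In the last row $w=1$, so $\pi^2/4\ell$ and $W$ are replaced by one.}
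\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$r/r_0$&$\delta$&$a$&$\ell$&$\Lambda$ [GeV]&left&right\\
\hline
0&0.2&1&65&$3\times10^{15}$&0.600&0.596\\
0&1&1&65&$4\times10^{15}$&0.600&0.555\\
0&0.2&$10^{10}$&42&$4\times10^{15}$&0.600&0.519\\
2/11&0.2&1&65&$4\times10^{15}$&0.418&0.337\\
1/2&0.2&1&65&$8\times10^{15}$&0.100&0.090\\
0&0.2&1&--&$1.6\times10^{16}$&0.600&0.547
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
Table~\ref{tab} shows how the result responds to the inputs. The third row allows the higher derivative terms to exceed power counting by ten orders of magnitude. The fourth assigns to each photon the slope $\alpha/(180\pi m_e^2)=r_0/11$, the minimum found for photon-graviton scattering in Ref.~\cite{Reverse}. The last row uses no weight, so it needs only the $s^2$ part of (iii), as in Ref.~\cite{ALNT}. Even then the cutoff lies below $3\times10^{16}\GeV$.

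\medskip
\paragraph{Conclusion.---\!\!\!\!}
We have derived the inequality~\eqref{SMbound} between the cutoff of the SM and the slope of the graviton Regge residue. Under the Regge hypothesis of Ref.~\cite{ALNT} and ordinary power counting, it places the cutoff below $3\times10^{15}\GeV$. This is ten times lower than the earlier value, and it is also below the usual supersymmetric unification scale of $2\times10^{16}\GeV$. The scale is $\alpha^{3/2}\Mpl$ divided by the square root of a logarithm. QCD enters only through the constant $C$ and the correction $\delta$, whose sizes we have estimated.

\medskip
Like its predecessors, the cutoff is conditional on the Regge residue. We have not shown that a completion with $r<0.59\,r_0$ exists. The cancellation of Ref.~\cite{CHT} corresponds to $r=r_0$, where our inequalities give no cutoff. With no hypothesis on the residue, \eqref{SMbound} constrains quantum gravity instead: if the SM holds up to $2\times10^{16}\GeV$, then $r>0.57\,r_0$. The forward bound gives no information on $r$ at that scale, because the Pomeron hides the gravitational term. Resolving double pair production in impact parameter, instead of bounding it by its total as we did, should sharpen both readings.

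\end{document}
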